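\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{The First Lasing Mode of a Localized Random Laser
and a Cube-Root Law for Its Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the frequency and the threshold of the mode that lases first in a
long random stack of $N$ dielectric layers. Its wavefunction and threshold
follow from a passive resonance, with errors exponentially small in $N$.
Whatever the shape of the gain profile, the stack selects the frequency
$\omega_*$ in the gain band at which the localization length is shortest. When
this is a quadratic minimum, the lasing frequency fluctuates on the scale
$N^{-1/3}$, and the logarithm of the threshold equals half the logarithm of the
passive transmission at $\omega_*$ up to a term of order $N^{1/3}$. We obtain
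the joint limit law of these two fluctuations. It has a single parameter, and
is given by a Brownian motion with parabolic drift sampled at Poisson points.
The results are proved from the wave equation, with no weak-disorder or
random-phase approximation.
\end{abstract}

\pacs{42.55.Zz, 42.25.Dd, 72.15.Rn, 05.40.-a}
\maketitle

A disordered medium can trap a wave by interference \cite{anderson}, and a
trapped wave lases once amplification makes up for its leakage \cite{lamb}. The
two ideas meet in the random laser \cite{early}. Jiang and Soukoulis \cite{js}
found, numerically and within a single-mode approximation, that the lasing
modes of a localized stack are its passive modes. The threshold of each is set
by its quality factor $Q$ and by the gain at its frequency. The same picture
emerged in two dimensions \cite{vs}, and localized lasing modes were later
observed \cite{expt}. Steady-state laser theory showed that the identification
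is not exact, but becomes accurate under strong scattering \cite{salt}. Burin
{\it et al.} \cite{burin} related the threshold in one dimension to the passive
transmission, and concluded that it is exponentially small and fluctuates
strongly. Threshold distributions have been obtained by treating the competing
resonances as independent \cite{patra}. For the passive lattice model, Klopp
\cite{klopp} established the exponential rate of the narrowest widths, and
Poisson statistics on the scale of the level spacing. Most recently, Fyodorov
\cite{fyodorov} derived the mean density of ultranarrow resonances at weak
disorder.

These works leave open the outcome of the contest between the modes. A long
sample has a number of resonances in the gain band proportional to its length,
and they all leak through the same layers. Their widths are therefore
correlated, and the mean density of widths does not determine the smallest one.
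At what frequency does the winner lase? How does this frequency vary from
sample to sample? How closely does the passive transmission fix the threshold?

In this paper we answer these questions for stacks of the type studied in
Ref.~\cite{js}. We first turn the rule of Ref.~\cite{js} into a theorem with
error bounds. We then obtain our main result, the joint limit law of the lowest
thresholds and their frequencies. To our knowledge, neither this law nor the
exponent $1/3$ has been found before for a random laser.

The system occupies $0\le x\le L$. It has $N$ slabs of thickness $b$ and
dielectric constant $\varepsilon=n^2>1$, placed between $N+1$ gaps with
$\varepsilon=1$. The gap widths $a_0,\dots,a_N$ are independent. They have a
common bounded density $g$, supported in $[a_-,a_+]\subset(0,\infty)$ and
bounded away from zero on compact subsets of $(a_-,a_+)$. With the speed of
light set to one, the field obeys
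\begin{equation}
\psi''+\omega^2[\varepsilon(x)+p\chi(\omega)\eta(x)]\psi=0,\qquad
\psi'(0)=-i\omega\psi(0),\quad \psi'(L)=i\omega\psi(L).
\label{wave}
\end{equation}
Here $p$ is the pump, and $\eta$ is one in the gaps and zero in the slabs. The
gain profile $\chi$ is any $C^1$ function with ${\rm Im}\,\chi<0$ on a compact
interval $I\subset(0,\infty)$, the gain band. A {\it threshold mode} is a
nonzero solution with $\omega\in I$ and $p>0$. We list these modes as
$(\omega_i,p_i)$ with $p_1\le p_2\le\cdots$, so that $p_1$ is the lasing
threshold. A {\it resonance} is a nonzero solution $\tilde\psi$ with $p=0$ and
complex frequency $\tilde\omega$. Its quality factor is
$Q={\rm Re}\,\tilde\omega/(2|{\rm Im}\,\tilde\omega|)$.

We make two assumptions on every $\omega\in I$. A single slab is not
transparent, that is, $\sin n\omega b\ne0$. Also, $\omega$ lies inside a pass
band of the periodic stack with some spacing in $(a_-,a_+)$. Both conditions
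then hold on a slightly larger interval $I'$. For the parameters of
Ref.~\cite{js} they hold from 160 to 930 THz \cite{param}. Let $T(\omega)$ be
the passive transmission coefficient, $\gamma(\omega)=-\lim\ln T/(2N)$ the
inverse localization length, and $\rho(\omega)$ the density of states per cell.
Put $\gamma_*=\max_I\gamma$. Below, $N$ is large, $\av{\cdot}$ is the average,
and $C,c$ are positive constants, independent of $N$ and $\omega$, that may
change from line to line. ``With high probability'' means with probability
tending to one.

Our first result concerns individual modes. There are constants $C_1,C_2$ such
that the following holds with probability $1-O(N^{-2})$. Each resonance with
${\rm Re}\,\tilde\omega\in I$ and $Q\ge N^{C_1}$, normalized by
$\int\varepsilon|\tilde\psi|^2=1$, has its own threshold mode
$(\omega,p,\psi)$, and
\begin{equation}
|\omega-\tilde\omega|+\max_x|\psi-\tilde\psi|\le\frac{N^C}{Q},\qquad
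p=\frac{1+O(N^CQ^{-1/2})}
{Q\,|{\rm Im}\,\chi({\rm Re}\,\tilde\omega)|\int\eta|\tilde\psi|^2}.
\label{first}
\end{equation}
Every threshold mode with $p\le N^{-C_2}$ arises in this way. Moreover, in
probability,
\begin{equation}
-N^{-1}\ln p_1\to\gamma_*,\qquad \gamma(\omega_1)\to\gamma_* .
\label{lln}
\end{equation}
This rate agrees with Refs.~\cite{burin,klopp}. It shows that the errors in
Eq.~(\ref{first}) are exponentially small for the first lasing mode.

Our main result describes the fluctuations. Suppose that $\gamma$ reaches
$\gamma_*$ on $I$ only at an interior point $\omega_*$, and that
\begin{equation}
\gamma(\omega)=\gamma_*-\tfrac12\kappa(\omega-\omega_*)^2
+o\big((\omega-\omega_*)^2\big),\qquad\kappa>0 .
\label{hyp}
\end{equation}
An explicit family of such stacks is given in note~\cite{example}. With
$\rho_*=\rho(\omega_*)$, define
\begin{equation}
\delta_N=\left(\frac{4\pi^2\rho_*}{\kappa^2N}\right)^{1/3},\qquad
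y_N=\left(\frac{2\pi^4\rho_*^2N}{\kappa}\right)^{1/3},\qquad
\lambda=\frac{2\pi^2\rho_*^2}{\kappa\gamma_*}.
\label{scales}
\end{equation}
Let $W$ be a two-sided standard Brownian motion. Let $(s_i,t_i)$ be the points
of an independent Poisson process of intensity $\lambda$ on the half plane
$t>0$, numbered so that the heights $H_i=W(s_i)-s_i^2-t_i$ decrease. Then, for
every fixed $k$, as $N\to\infty$,
\begin{equation}
\left(\frac{\omega_i-\omega_*}{\delta_N},\;
\frac1{y_N}\ln\frac{\sqrt{T(\omega_*)}}{p_i}\right)_{i\le k}
\longrightarrow\ (s_i,H_i)_{i\le k}\quad\text{in distribution.}
\label{main}
\end{equation}
The limit does not depend on $\chi$.

The three terms of $H_i$ have a simple meaning. A localized mode sits in a
cavity whose mirrors are the two sides of the sample \cite{burin}. The parabola
is the mean opacity of the mirrors as a function of frequency, and $W$ is its
fluctuation. The term $t_i$ is the penalty for sitting away from the point where
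the two mirrors are equally opaque. All three turn out to be of order
$N^{1/3}$. We now give the proof in nine steps. Steps (i)--(v) establish
Eqs.~(\ref{first}) and (\ref{lln}), and Eq.~(\ref{hyp}) is used only from step
(vii) on.

(i) We begin with the passive transfer matrices at real $\omega\in I'$. Put
$u=(\psi,-\psi'/\omega)$ and start from $u(0)=(1,0)$. In a gap $u$ rotates at
the rate $\omega$. A slab multiplies it by
\[
M_\omega=\begin{pmatrix}\cos n\omega b&-n^{-1}\sin n\omega b\\
n\sin n\omega b&\cos n\omega b\end{pmatrix}.
\]
Let $e^{G_j}$ be the length of $u$ in gap $j$. Let $\theta_j$ and
$\alpha_j=\theta_j+\omega a_j$ be its continuous polar angle at the two ends of
that gap. Both $G_j$ and $\theta_j$ depend only on $a_0,\dots,a_{j-1}$. We write
$\bar G_j,\bar\theta_j$ for the mirror quantities, started from $x=L$, which
depend only on $a_{j+1},\dots,a_N$. We have $G_{j+1}-G_j=h_\omega(\alpha_j)$,
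with $h$ smooth and $\pi$-periodic. The angles $\alpha_j$ modulo $\pi$ form a
Markov chain with a bounded transition density.

At the spacing for which $\omega$ is in a pass band, one step of the chain is a
rigid rotation in a suitable angular coordinate. Nearby spacings spread the new
angle over an interval of fixed length, with a density bounded below. After a
fixed number of steps the density is thus bounded below on the whole circle,
uniformly on $I'$ by compactness. This is Doeblin's condition, so the chain
converges exponentially fast in total variation. Its stationary law is
continuous in $\omega$, because the transition density is continuous in $L^1$.
The stationary mean of $h_\omega$ is $\gamma(\omega)$, which is therefore
continuous. It is positive by Furstenberg's theorem \cite{furst}, which applies
when the matrices generate a noncompact group preserving no finite set of
lines. Here the group contains all rotations and the nonorthogonal $M_\omega$.

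By exponential convergence, $G_k-k\gamma$ differs by $O(1)$ from a martingale
with bounded increments. Azuma's inequality then gives, for any initial angle,
\begin{equation}
\av{G_k}=k\gamma+O(1),\qquad
\Prob\big(|G_j-G_k-\gamma(j-k)|>y\big)\le Ce^{-cy^2/(j-k)}\quad(k<j).
\label{azuma}
\end{equation}
Let $\theta_k^{(r)}$ be the angle obtained by restarting from angle zero at gap
$k-r$. Transfer matrices preserve area, so the sine of the angle between two
solutions is inversely proportional to the product of their lengths. Hence
Eq.~(\ref{azuma}) implies
\begin{equation}
\av{|\sin(\theta_k-\theta_k^{(r)})|}\le Ce^{-cr}.
\label{forget}
\end{equation}

Differentiation of the wave equation gives, for the polar angle $\theta(x)$,
\begin{equation}
|u(x)|^2\,\partial_\omega\theta(x)=\int_0^x(\varepsilon u_1^2+u_2^2)\,dx'.
\label{deriv}
\end{equation}
Thus $0\le\partial_\omega\theta_k\le C\sum_{i<k}e^{2(G_i-G_k)}$. The $i$th term
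is $|M(\cos\alpha_i,\sin\alpha_i)|^{-2}$, where $M$ has determinant one and is
independent of $\alpha_i$. The integral of this expression over
$0\le\alpha_i<\pi$ is $\pi$, and $\alpha_i$ has a bounded density. Therefore
\begin{equation}
\av{\partial_\omega\theta_k}\le Ck .
\label{mean}
\end{equation}

(ii) Next we close a sample of $\ell\le N$ slabs by imposing $\psi'=0$ at both
ends. Call its eigenfrequencies $\Omega_m$ and its real eigenfunctions
$\phi_m$, with $\int\varepsilon\phi_m^2=1$. Let $w_{mj}$ be the value of
$|u|^2/2$ in gap $j$ for the mode $m$. The energy density
$\varepsilon u_1^2+u_2^2$ is constant in each layer and has integral two. So
$\sum_je_jw_{mj}=1$, where $e_0=a_0$ and
$e_j=a_j+b[1+(n^2-1)\cos^2\theta_j]$ for $j\ge1$.

For any $j$, the eigenfrequencies are the points where
$\Theta_j=\theta_j+\omega a_j+\bar\theta_j$ is a multiple of $\pi$. At these
points $\partial_\omega\Theta_j=1/w_{mj}$, by Eq.~(\ref{deriv}). Fix all
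spacings but $a_j$. The curve $\Theta_j=l\pi$ is
$a_j=a^{(l)}(\omega)=(l\pi-\theta_j-\bar\theta_j)/\omega$, and on it
$|da_j/d\omega|=1/(\omega w_{mj})$. A change of variable gives, for $f\ge0$,
\begin{equation}
\int da_j\,g(a_j)\sum_m w_{mj}f(\Omega_m,a_j)
=\int\frac{d\omega}{\omega}\sum_l g(a^{(l)})f(\omega,a^{(l)}).
\label{average}
\end{equation}
This is a version of the forward--backward formula of Refs.~\cite{fb}. The sum
$\sum_lg(a^{(l)})$ is bounded on $I'$. We draw three consequences.

First, include $e_j$ in $f$, sum over $j$ and average. The angles $\theta_j$ and
$\bar\theta_j$ are independent and converge exponentially fast to their
stationary law. The mean density of eigenfrequencies is therefore
\begin{equation}
\rho_\ell(\omega)=\ell\rho(\omega)+O(1).
\label{dos}
\end{equation}
Here $\rho$ is continuous and positive, since the stationary density is
continuous in $L^1$ and bounded above and below.

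Second, let $\nu(J)$ count the eigenfrequencies in an interval $J\subset I'$.
Then $\pi[\nu(J)-1]\le Z_j$, where $Z_j$ is $a_+|J|$ plus the increase of
$\theta_j+\bar\theta_j$ over $J$. Hence
$\nu(\nu-1)\le C\sum_j\sum_{\Omega_m\in J}w_{mj}Z_j$. As $Z_j$ does not involve
$a_j$, Eqs.~(\ref{average}) and (\ref{mean}) give
\begin{equation}
\av{\nu(J)[\nu(J)-1]}\le C\ell^2|J|^2 .
\label{minami}
\end{equation}
This is Minami's estimate, obtained by the method of Combes, Germinet and Klein
\cite{minami}. Cover $I'$ by overlapping intervals of length $2N^{-4}$.
Equations (\ref{dos}) and (\ref{minami}) show that, with probability
$1-O(\ell^2N^{-4})$, the eigenfrequencies in $I'$ are at least $N^{-4}$ from
each other and from the ends of $I$. We then call the spectrum {\it separated}.

Third, call $j$ a {\it center} of the mode $m$ if $w_{mj}\ge N^{-2}$. The sum of
$w_{mj}$ over the centers is at least $c$. Let ${\cal E}_j(\omega)$ be events
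that do not involve $a_j$. Equation (\ref{average}) gives
\begin{equation}
\av{\#\{m:\ \Omega_m\in J,\ {\cal E}_j(\Omega_m)
\text{ holds at every center $j$ of $m$}\}}
\le C\sum_j\int_J\Prob({\cal E}_j(\omega))\,d\omega .
\label{count}
\end{equation}
With ``some center'' in place of ``every center'', the bound holds with an extra
factor $N^2$.

(iii) We now open the sample, add the gain, and prove Eq.~(\ref{first}). We
isolate one closed mode, as was done for passive resonances in
Ref.~\cite{klopp}. The only input is that the spectrum is separated. Put
$z=p\chi(\omega)$ and $\psi_b=(\psi(0),\psi(L))$, and define the measure
\[
V\psi=i\omega[\psi(0)\delta(x)+\psi(L)\delta(x-L)]+\omega^2z\eta\psi .
\]
Equation (\ref{wave}) is equivalent to
$(\Omega_k^2-\omega^2)\int\varepsilon\phi_k\psi=\int\phi_kV\psi$ for all $k$.
Choose a closed mode $(\Omega,\phi)$ with $\Omega\in I$, and put $v=\phi_b$. Let
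$R$ have the kernel $\sum_k\phi_k(x)\phi_k(x')/(\Omega_k^2-\omega^2)$, with this
mode omitted. The equations become
\begin{equation}
\psi=\beta\phi+RV\psi,\qquad(\Omega^2-\omega^2)\beta=\int\phi V\psi ,
\label{schur}
\end{equation}
where $\beta=\int\varepsilon\phi\psi$.

The inequality $|f(x)|^2\le C\int(|f'|^2+\varepsilon|f|^2)$ implies
$\sum_k\phi_k(x)^2/(\Omega_k^2+1)\le C$. So for complex $\omega$ and $z$ with
$|\omega-\Omega|,|z|\le N^{-10}$, the kernel of $R$ is $O(N^4)$ and its frequency
derivative is $O(N^8)$. Let $R_b$ be the $2\times2$ matrix of its boundary
values. It is real and symmetric at $\omega=\Omega$, so
$\|(1-i\omega R_b)^{-1}\|\le2$ throughout this region. Hence $1-RV$ has an
inverse of norm $O(N^4)$ on continuous functions when $z=0$. The gain adds to
$RV$ a term of norm $O(N^5|z|)$, so the same bound holds in the whole region.
Taking $\beta=1$, we are left with
\begin{equation}
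\psi=(1-RV)^{-1}\phi,\qquad
\Omega^2-\omega^2-\Sigma(\omega,z)=0,\qquad \Sigma=\int\phi V\psi .
\label{disp}
\end{equation}

Both $\psi-\phi$ and the total mass of $V\psi$ are $O(N^C(|v|+|z|))$. Since $R$
and $V$ are symmetric,
\[
\partial_z\Sigma=\omega^2\!\int\eta\psi^2,\qquad
\partial_\omega\Sigma=\int\psi(\partial_\omega V)\psi
+\int(V\psi)(\partial_\omega R)V\psi=O(N^C(|v|+|z|)).
\]
At $z=0$ we have $\psi_b=(1-i\omega R_b)^{-1}v$ and $|\Sigma|\le C|v|^2$. The
overlap $F=\int\eta\phi^2$ is at least $c$, because gap $j$ contributes at least
$cw_{mj}$.

Suppose $|v|\le N^{-C'}$ with $C'$ large. On the real square
$|\omega-\Omega|,|p|\le N^{-C'}$, the differential of
$\Omega^2-\omega^2-\Sigma(\omega,p\chi(\omega))$ is within $o(1)$ of
$-2\Omega\,d\omega-\Omega^2F\chi(\Omega)\,dp$. This map from $\mathbb R^2$ to
$\mathbb C$ has a bounded inverse, because ${\rm Im}\,\chi\ne0$. The contraction
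principle gives exactly one zero in the square, and it has
$|\omega-\Omega|+|p|\le C|v|^2$. In the same way, at $p=0$ there is exactly one
complex zero $\tilde\omega$ in the disk of radius $N^{-C'}$, and
$|\tilde\omega-\Omega|\le C|v|^2$. Equation (\ref{disp}) then gives
$\max|\psi-\tilde\psi|\le N^C|v|^2$ and
$N^{-C}|v|\le|\tilde\psi_b|\le2|v|$.

Multiply Eq.~(\ref{wave}) by the conjugate field, integrate and take the
imaginary part. This gives the exact balances
\begin{equation}
|\psi_b|^2=p\,\omega|{\rm Im}\,\chi(\omega)|\int\eta|\psi|^2,\qquad
|\tilde\psi_b|^2=\frac{{\rm Re}\,\tilde\omega}{Q}\int\varepsilon|\tilde\psi|^2 .
\label{balance}
\end{equation}
The left sides agree up to a factor $1+O(N^C|v|)$, and the first identity shows
that $p>0$. Their ratio gives Eq.~(\ref{first}). We also obtain
\begin{equation}
\ln Q=Y+O(\ln N),\qquad -\ln p=Y+O(\ln N),\qquad\text{where } Y=-\ln|v|^2 .
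\label{score}
\end{equation}

It remains to show that no solution has been missed. Take a threshold mode with
$\tau=p$, or a resonance over $I$ with $\tau=1/Q$, where $\tau$ is below a
sufficiently high power of $1/N$. Normalize it by $\max|\psi|=1$. By
Eq.~(\ref{balance}), $|\psi_b|$ and the mass of $V\psi$ are at most
$CN\sqrt\tau$. The full Green function of the closed sample maps $V\psi$ to
$\psi$, and its kernel is at most $C/\min(d,1)$ at distance $d$ from the
spectrum. So some $\Omega$ lies within $CN\sqrt\tau$ of $\omega$, and
$\Omega\in I$ by separation. The first of Eqs.~(\ref{schur}) now gives
$|\beta|\ge c$ and $|v|\le N^C\sqrt\tau$. By uniqueness, the solution is one of
those just constructed. This completes the proof of Eq.~(\ref{first}) and of the
correspondence.

(iv) By Eq.~(\ref{score}), the lowest thresholds belong to the closed modes with
the largest $Y_m$. For any $j$ we have
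$|v_m|^2=2w_{mj}(e^{-2G_j}+e^{-2\bar G_j})$ at $\omega=\Omega_m$. So at any
center,
\begin{equation}
Y_m=2\min\{G_j(\Omega_m),\bar G_j(\Omega_m)\}+O(\ln N).
\label{min}
\end{equation}
Combine Eq.~(\ref{azuma}) with the ``some center'' form of Eq.~(\ref{count}).
Outside an event of probability $N^Ce^{-c\ln^2N}$, every mode in $I'$ satisfies,
at each of its centers $j$,
\begin{equation}
|G_j-G_k-\gamma(j-k)|\le(j-k)^{1/2}\ln N\qquad(k<j,\ \omega=\Omega_m),
\label{typical}
\end{equation}
together with the mirror inequality. In particular $w_{mk}\le Ce^{-c|k-j|}$ for
$|k-j|\ge\ln^3N$. The centers of one mode therefore lie within $\ln^3N$ of each
other.

Put $N_1=\lfloor N/2-N^{0.55}\rfloor$. Call the gaps $N_1\le j\le N-N_1$ the
{\it middle}, and the two remaining parts the {\it mirrors}. The functions
$A(\omega)=G_{N_1}$ and $\bar A(\omega)=\bar G_{N-N_1}$ are independent and
identically distributed, and they involve only the mirrors. Define
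\[
S=A+\bar A+\gamma(\omega)(N-2N_1),\qquad D=A-\bar A .
\]
For a mode in $I$ with a center $j$, Eqs.~(\ref{min}) and (\ref{typical}) give
\begin{align}
Y_m&=S(\Omega_m)-\big|D(\Omega_m)+\gamma(\Omega_m)(2j-N)\big|+O(N^{0.3})
&&\text{if $j$ is in the middle,}\label{tent}\\
Y_m&\le\gamma_*N-cN^{0.55}&&\text{otherwise.}\label{outside}
\end{align}

(v) We next show that the modes in the middle are almost independent of the
mirrors. Cut the middle into disjoint blocks of $\ell+1$ consecutive gaps, with
$\ell=\lfloor N^{0.1}\rfloor$, and close each block as in step (ii). The blocks
are independent of each other and of the mirrors. With high probability, the
whole sample and all the blocks have separated spectra and satisfy
Eq.~(\ref{typical}).

Take a mode in $I$, of a block or of the whole sample, with a center in that
block at least $N^{0.05}$ gaps from its ends. Cut it off smoothly within the
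two outermost gaps of the block. The result solves the eigenvalue equation of
the other system with an $L^2$ error at most $\exp(-cN^{0.05})$. By the spectral
theorem and separation, the other system has exactly one mode whose frequency
and wavefunction are within $\exp(-cN^{0.05})$ of the given ones. By the decay
bound, the centers of the two modes are within $\ln^3N$ of each other.
Separation also makes this matching one to one.

Equation (\ref{lln}) follows. Indeed, Eqs.~(\ref{min}) and (\ref{typical}) give
$Y_m\le N\gamma(\Omega_m)+o(N)$, with equality for modes centered in the middle.
Fix an interior frequency of $I$. By Eqs.~(\ref{dos})--(\ref{count}), a block
has probability at least $c\ell N^{-1/3}$ of having a mode within $N^{-1/3}$ of
this frequency and centered away from its ends. There are about $2N^{0.45}$
blocks, so with high probability one of them does. Choosing a frequency where
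$\gamma$ is arbitrarily close to $\gamma_*$ proves both limits.

(vi) We turn to the frequency dependence of the mirrors. For
$\omega,\omega'\in I$ put $\delta=|\omega'-\omega|$, and let $\sigma_k^2$ be the
variance of $G_k(\omega')-G_k(\omega)$. We claim that, uniformly in the
frequencies,
\begin{equation}
\sigma_k^2=k\sigma^2+O(1),\qquad \sigma^2\le C\delta,\qquad
\sigma^2=\pi^2\rho(\omega)\,\delta\,[1+o(1)]\quad\text{as }\delta\to0 .
\label{var}
\end{equation}
The difference is a sum of the bounded terms
$X_i=h_{\omega'}(\alpha_i(\omega'))-h_\omega(\alpha_i(\omega))$. By
Eq.~(\ref{forget}), $X_i$ is within $Ce^{-cr}$ in mean of a fixed function of
$a_{i-r},\dots,a_i$. So the covariance of $X_i$ and $X_{i+r}$ is $O(e^{-cr})$,
and it converges at the rate $e^{-ci}$ as $i\to\infty$. Hence
$\sigma_{k+1}^2-\sigma_k^2=\sigma^2+O(e^{-ck})$ for some $\sigma^2\le C$. It is
now enough to show that
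\begin{equation}
\sigma_\ell^2=\pi^2\rho(\omega)\ell\delta\,[1+o(1)]
\quad\text{for }\delta^{-1/10}\le\ell\le3\delta^{-1/10},
\label{short}
\end{equation}
and to subtract the values at $\ell$ and $2\ell$. (In this step $\ell$ is not
the block length.)

For a sample of $\ell$ slabs, the final value
$\psi'=-\omega e^{G_\ell}\sin\alpha_\ell$ is an entire function of $\omega^2$ of
order $1/2$. By Hadamard's theorem it is a constant times
$\omega^2\prod_{\Omega_m>0}(1-\omega^2/\Omega_m^2)$, as in Thouless's formula
\cite{thouless}. Any unit interval contains at most $C\ell$ eigenfrequencies,
because $\alpha_\ell$ differs by $O(\ell)$ from $\omega$ times the optical
length. Consequently
\begin{equation}
G_\ell(\omega')-G_\ell(\omega)=\sum_{\Omega_m\in I'}\Lambda(\Omega_m)
-\ln\left|\frac{\sin\alpha_\ell(\omega')}{\sin\alpha_\ell(\omega)}\right|
+O(\ell\delta),\qquad
\Lambda(\Omega)=\ln\left|\frac{\omega'-\Omega}{\omega-\Omega}\right| .
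\label{product}
\end{equation}
On the real line $\int\Lambda^2=\pi^2\delta$, by Plancherel's theorem, and
$\int\Lambda^4=C\delta$.

Consider the second term of Eq.~(\ref{product}). The quantity
$q=|\sin(\theta_\ell(\omega')-\theta_\ell(\omega))|+a_+\delta$ does not involve
$a_\ell$. The term is bounded by the sum of $\ln(1+q/|\sin\alpha_\ell|)$ over
the two frequencies. Averaging over $a_\ell$ shows that its mean square is at
most $C\av q$. Restart both angles $r=\lceil\ln^2\delta\rceil$ gaps earlier.
Equations (\ref{forget}) and (\ref{mean}) then give
$\av q\le Cr\delta+Ce^{-cr}=o(\ell\delta)$.

Split the sum in Eq.~(\ref{product}) at the interval
$J=[\omega-\ell^2\delta,\omega+\ell^2\delta]$. By the Cauchy--Schwarz inequality
and Eq.~(\ref{dos}), the part outside $J$ has mean square at most
$C\ell^2\int_{J^c}\Lambda^2\le C\delta$. In the square of the part inside $J$,
the diagonal terms have the mean
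\[
\int_J\Lambda^2\rho_\ell=\pi^2\rho(\omega)\ell\delta\,[1+o(1)].
\]
The off-diagonal terms vanish unless $\nu(J)\ge2$. By Eq.~(\ref{minami}) and
H\"older's inequality, their mean is at most
\[
\Prob(\nu(J)\ge2)^{1/2}\av{\Big(\sum|\Lambda(\Omega_m)|\Big)^4}^{1/2}
\le C\ell^3\delta\,(\ell^4\delta)^{1/2}\le C\delta .
\]
Finally, the mean of the sum is $O(\ell\delta|\ln\delta|)$, whose square is
$o(\ell\delta)$. This proves Eq.~(\ref{short}), and with it Eq.~(\ref{var}).

(vii) Now assume Eq.~(\ref{hyp}) and write $\omega=\omega_*+\delta_Ns$. The
scales (\ref{scales}) are chosen so that
\[
\pi^2\rho_*N\delta_N=y_N^2,\qquad \tfrac12\kappa N\delta_N^2=y_N,\qquad
\rho_*\delta_Ny_N=\lambda\gamma_* .
\]
In each term of $A$, restart the angle $r=\lceil\ln^2N\rceil$ gaps earlier. By
Eq.~(\ref{forget}), this changes $A(\omega)$ by $o(1)$ in $L^4$. We use two
results of Janson \cite{janson}. The $k$th cumulant of a sum of at most $N$
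bounded $r$-dependent variables is $O(Nr^{k-1})$. A sequence is asymptotically
normal if its mean and variance converge and all its cumulants of sufficiently
high order tend to zero.

Apply these results to a linear combination of the centered increments of
$A/y_N$ at finitely many values of $s$. Its cumulants of order $k\ge4$ are
$O(N^{1-k/3}r^{k-1})$ and tend to zero. By Eq.~(\ref{var}), the increment
between $s$ and $s'$ has limiting variance $|s-s'|/2$, and this fixes all the
covariances. The same holds independently for $\bar A$. Put
$\Delta S=S(\omega)-S(\omega_*)$ and $\Delta D=D(\omega)-D(\omega_*)$. Since
$\av{\Delta S}=N[\gamma(\omega)-\gamma_*]+O(1)$, we find
\begin{equation}
\big(\Delta S/y_N,\ \Delta D/y_N\big)\longrightarrow
\big(W(s)-s^2,\ \widetilde W(s)\big)
\label{brown}
\end{equation}
in the sense of finite-dimensional distributions. Here $W$ and $\widetilde W$
are independent standard Brownian motions. The bound on the fourth cumulant and
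Eq.~(\ref{var}) also give
\begin{equation}
\av{(\Delta S-\av{\Delta S})^4}\le CN^2(\omega-\omega_*)^2
\quad\text{for }\omega\in I,\ |\omega-\omega_*|\ge\delta_N .
\label{fourth}
\end{equation}

(viii) We can now find the modes with the largest $Y_m$. Measure position by
$\zeta=[\gamma_*(2j-N)+D(\omega_*)]/y_N$, and consider a fixed box $|s|\le K$,
$|\zeta|\le K'$. By Eq.~(\ref{azuma}), with high probability both
$|D(\omega_*)|$ and $|S(\omega_*)-\gamma_*N|$ are below $N^{0.52}$. The box then
lies in the middle.

Condition on the mirrors. Give each block eigenfrequency a position $\zeta$
chosen uniformly in its block, which has length $2\gamma_*(\ell+1)/y_N=o(1)$. By
Eq.~(\ref{dos}), the points $(s,\zeta)$ have intensity $\lambda/2+o(1)$. By
Eq.~(\ref{minami}), the points of one block with $|s|\le K$ are within
$C(\ell\delta_N)^2$ of a Poisson process in total variation. The box meets
$O(y_N/\ell)$ independent blocks, so the total error is $O(\ell\delta_N)=o(1)$,
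uniformly in the mirrors. We can therefore couple the points in the box so that,
with high probability, they coincide with a Poisson process of intensity
$\lambda/2$ that is {\it independent of the mirrors}.

By Eq.~(\ref{count}), the mean number of modes in the box centered within
$N^{0.05}$ gaps of the end of a block is $O(N^{-0.05})$. The mean number within
$o(1)$ of the boundary of the box is $o(1)$. These bounds hold for the blocks and
for the whole sample. So with high probability, step (v) matches the Poisson
points with exactly the modes of the whole sample in the box.

The matching shifts the frequencies by at most $\exp(-cN^{0.05})$. Equation
(\ref{mean}) gives $\av{|\partial_\omega A|}\le CN^2$, and the block frequencies
are independent of $A$ and $\bar A$. The shifts therefore change $S$ and $D$ by
$o(1)$ in probability. Also, $[\gamma(\omega)-\gamma_*](2j-N)=o(1)$ in the box.
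Condition now on the Poisson points, and use Eqs.~(\ref{tent}) and
(\ref{brown}). Jointly for the modes in the box,
\begin{equation}
\frac{Y_m-S(\omega_*)}{y_N}\longrightarrow
W(s_m)-s_m^2-|\zeta_m+\widetilde W(s_m)| .
\label{box}
\end{equation}

We must check that the modes outside a large box do not compete. Fix $U>0$ and
consider the modes in $I$ with $Y_m\ge S(\omega_*)-Uy_N$. By
Eq.~(\ref{outside}), all their centers are in the middle. By Eq.~(\ref{tent}),
each center satisfies
\begin{equation}
|D(\omega)+\gamma(\omega)(2j-N)|\le\Delta S(\omega)+(U+1)y_N
\label{event}
\end{equation}
at $\omega=\Omega_m$. This event involves only the mirrors, so
Eq.~(\ref{count}) applies. At a given $\omega$ it holds for at most
$C[\Delta S+(U+2)y_N]_+$ values of $j$.

Put $\delta=|\omega-\omega_*|$. Since the maximum of $\gamma$ is unique and
quadratic, $\av{\Delta S}+(U+2)y_N\le-cN\delta^2$ for $\delta\ge K\delta_N$, when
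$K$ is large. Use $[X-y]_+\le X^4/y^3$ for $y>0$, and Eq.~(\ref{fourth}). The
mean number of these modes with $|s|>K$ is then at most
\[
C\int_{K\delta_N}^\infty\frac{N^2\delta^2}{(N\delta^2)^3}\,d\delta
\le\frac{C}{K^3}.
\]
For $|s|\le K$, Eq.~(\ref{event}) forces
$|\zeta|\le Z=(|\Delta S|+|\Delta D|)/y_N+U+2$. By Eq.~(\ref{var}), $\av{Z^2}$ is
bounded for fixed $K$ and $U$. The mean number of these modes with $|\zeta|>K'$
is thus at most $CK\sup_{|s|\le K}\av{Z\,{\bf 1}_{Z\ge K'-1}}=O(1/K')$.

Letting $N$, then $K'$, then $K$ tend to infinity, we see that Eq.~(\ref{box})
describes all the modes above any fixed level. Given $W$ and $\widetilde W$, the
map $(s,\zeta)\mapsto(s,|\zeta+\widetilde W(s)|)$ turns a Poisson process of
intensity $\lambda/2$ on the plane into one of intensity $\lambda$ on the half
plane. The limiting heights are therefore the $H_i$. Almost surely they are
distinct and infinite in number, and only finitely many lie above any level. So
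the $k$ highest points converge. By Eq.~(\ref{score}) this proves
Eq.~(\ref{main}), with $e^{-S(\omega_*)}$ in place of $\sqrt{T(\omega_*)}$.

(ix) It remains to compare these two quantities, at the fixed frequency
$\omega_*$. If a unit vector $u$ has a bounded angular density and is independent
of a matrix $M$, then $\Prob(|Mu|\le y\|M\|)\le Cy$. Hence $G_N$ equals the
logarithm of the norm of the full transfer matrix $M$, up to an error bounded in
probability. The same is then true of $G_N$ and $-\frac12\ln T$, because
$T=4/(2+{\rm tr}\,M^{\sf T}M)$. Likewise, $\bar A$ and $G_N-G_{N-N_1}$ both equal
the logarithm of the norm for the right mirror, since a $2\times2$ matrix of
determinant one has the same norm as its inverse. By Eq.~(\ref{azuma}), the
middle contributes $\gamma_*(N-2N_1)+O(N^{0.3})$ to $G_N$ with high probability.
Thus $S(\omega_*)=-\frac12\ln T(\omega_*)+o(y_N)$ in probability, and
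Eq.~(\ref{main}) is proved.

The law of the first mode can be written more explicitly. Given $W$, the number
of heights above a level is a Poisson variable. Therefore
\begin{equation}
\Prob(H_1\le y)=\av{\exp\Big(-\lambda\int_{-\infty}^\infty
[W(s)-s^2-y]_+\,ds\Big)} .
\end{equation}
A point $(s,t)$ wins when no other point is higher, and the increments of $W$ on
its two sides are independent. So the scaled lasing frequency $s_1$ has the
density
\begin{equation}
\lambda\int_0^\infty\Psi(s,t)\Psi(-s,t)\,dt,\qquad
\Psi(s,t)=\av{\exp\Big(-\lambda\int_0^\infty[t+W(r)-2sr-r^2]_+\,dr\Big)} .
\end{equation}
As $\lambda\to\infty$ the points become dense, and $s_1$ tends to the maximizer
of $W(s)-s^2$. This is Chernoff's distribution, known from cube-root problems in
statistics \cite{chernoff}. As $\lambda\to0$, Brownian scaling removes $W$, and
$\lambda^{1/3}s_1$ has the limiting density
$\int_{s^2}^\infty\exp(-\frac43y^{3/2})\,dy$.

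These results bear on the use of lasing as a probe of localization. In the short
stack of Ref.~\cite{js}, the quality factor and the gain profile both decide
which mode lases first. Under Eq.~(\ref{hyp}), the logarithms of the two largest
quality factors differ by order $N^{1/3}$, whereas the gain profile and the
overlap contribute only order one. So with high probability the resonance with
the largest $Q$ in $I$ lases first, even if it lies in the wing of the gain
curve. The emission line then marks the shortest localization length, to an
accuracy of order $\delta_N$. Moreover, $\ln T(\omega_*)$ is asymptotically
normal, with fluctuations of order $N^{1/2}$ \cite{lepage}. By
Eq.~(\ref{main}), the logarithms of the lowest thresholds all share this
fluctuation and differ only by order $N^{1/3}$. They cannot be treated as
independent.

The invariance of the wavefunction also extends above threshold. The last
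paragraph of step (iii) obtains $|v|^2\le N^Cp$ using only $0\le\eta\le1$.
Equation (\ref{disp}) then gives $|\omega-\Omega|\le N^Cp$, and places the
normalized field within $N^Cp$ of a passive resonance. This applies to every line
in $I$ of any multimode steady state with the saturated profile
$\eta/(1+\sum_\mu|\psi_\mu|^2)$ \cite{salt}. It holds for all $p\le N^{-C_2}$,
a range that reaches exponentially far above $p_1$.

Some limits of the analysis should be kept in mind. The passive medium has no
absorption, and only modes in the fixed band $I$ are considered. The numbers
$p_2,p_3,\dots$ are thresholds of the unsaturated medium, so they ignore the gain
used up by the first mode. We have not estimated the rate of convergence in
Eq.~(\ref{main}), which should not be expected to describe a sample only a few
localization lengths long. For the particular parameters of Ref.~\cite{js},
Eqs.~(\ref{first}) and (\ref{lln}) hold as they stand, but we have not checked
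the condition (\ref{hyp}).

In summary, we have proved that the first lasing mode of a long random stack
agrees with a passive resonance up to exponentially small errors, and we have
found the law by which this mode is selected. Near a quadratic minimum of the
localization length, its frequency fluctuates on the scale $N^{-1/3}$. Its
threshold is the square root of the passive transmission at that minimum, times a
factor whose logarithm is of order $N^{1/3}$. After scaling, the joint law of
these fluctuations depends on the material only through
$\lambda=2\pi^2\rho_*^2/(\kappa\gamma_*)$.

\begin{thebibliography}{99}
\bibitem{param} There $n=1.6$, $b=100$ nm, and $a_j$ is uniform on $[60,340]$ nm.
A slab first becomes transparent at 937 THz. Half the trace of the cell matrix
has the form $\cos(\omega a+\varphi)/|t_s|$, where $t_s$ is the transmission
amplitude of one slab. A stop band therefore has width at most
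$2\arcsin[(n^2-1)/(n^2+1)]<0.91$ in the variable $\omega a$. The range of
$\omega a$ exceeds this above 160 THz.
\bibitem{example} Take $g(a)=d^{-1}g_1(a/d)$, with $g_1$ a smooth admissible
density. Let $I\subset(0,\pi/(nb))$ contain the quarter-wave frequency
$\pi/(2nb)$ in its interior. The nonconstant Fourier coefficients of the law of
$\omega a_j$ modulo $\pi$ are proportional to $\hat g_1(2l\omega d)$, $l\ne0$.
They and their frequency derivatives decay faster than any power of $|l|d$. So
as $d\to\infty$ the transition density of step (i) tends to $1/\pi$ together with
two frequency derivatives, and so does the stationary density. Hence $\gamma$
tends in $C^2(I)$ to the angular mean of $h_\omega$, which is
$\frac12\ln[1+\frac14(n-1/n)^2\sin^2n\omega b]$. Equation (\ref{hyp}) therefore
holds for all large $d$. In the limit, $\omega_*\to\pi/(2nb)$,
$\gamma_*\to\ln[(n^2+1)/(2n)]$ and $\kappa\to[nb(n^2-1)/(n^2+1)]^2$.
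\end{thebibliography}

\end{document}
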